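# A short proof of the dimension bound for the boundary branching set in the one-phase problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreri, Spolaor and Velichkov proved that a one-phase Bernoulli free boundary branches off an analytic fixed boundary on a set of Hausdorff dimension at most $d-2$, and that this set is locally finite if $d=2$. We give a short proof of their theorem. The vertical displacement between the level sets of the solution and those of an analytic reference solution has an explicit Lagrangian with no lower order terms. One interpolation inequality then controls all the nonlinear errors in Almgren's frequency formula. No Calderón–Zygmund decomposition and no theory of the thin-obstacle problem is needed.

**AMS Subject Classification.** 35R35, 35B60.

## 1. Introduction

Let $d\ge2$, let $\phi$ be an analytic function on the unit ball $B_1'\subset\mathbb R^{d-1}$, and put
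$$\mathcal A:=\{x\in B_1: x_d>\phi(x')\},\qquad \Sigma:=\operatorname{graph}(\phi)\cap B_1 .$$
We study solutions $u\in H^1(B_1)$ of the constrained one-phase problem
$$\min\Big\{\int_{B_1}|\nabla v|^2+|\{v>0\}|\ :\ v\ge0,\quad v=u\text{ on }\partial B_1,\quad \{v>0\}\subset\mathcal A\Big\},\tag{1.1}$$
and write $\Omega_u:=\{u>0\}$. The regularity theory inside $\mathcal A$ goes back to Alt and Caffarelli [4]. At the fixed boundary, the theorem of Chang-Lara and Savin [5] gives the following. Near each point of the contact set $\partial\Omega_u\cap\Sigma$, the boundary $\partial\Omega_u$ is a $C^{1,1/2}$ graph, $u$ is $C^{1,1/2}$ in $\overline{\Omega_u}$, and
$$\Delta u=0\ \text{ in }\Omega_u,\qquad u=0\ \text{ on }\partial\Omega_u,\qquad|\nabla u|=1\ \text{ on }\partial\Omega_u\cap\mathcal A .\tag{1.2}$$

As in [9], $B_1$ stands for a small ball around a contact point, rotated and rescaled so that $\Omega_u=\{x\in B_1:x_d>f(x')\}$ with $f\ge\phi$ of class $C^{1,1/2}$. The two graphs are nearly flat, so each meets $B_1$ in a connected set.

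A contact point is a *branching point* if the two boundaries coincide in no neighborhood of it. By (1.2), all branching points belong to the relatively closed set
$$\mathcal S_1(u):=\{x\in\partial\Omega_u\cap\Sigma:\ |\nabla u(x)|=1\}.$$

Estimating this set is a unique continuation problem. In the plane it was solved by quasi-conformal methods [7, 10], and the planar two-phase problem is treated in [12]. The linear model is the thin-obstacle problem, whose free boundary is $(d-2)$-rectifiable [14]. For nonlinear thin-obstacle problems, [1] proves a frequency formula under a doubling assumption, and [18] proves optimal regularity without requiring the frequency to be finite. Frequency estimates for the two-phase problem appear in [19], of which we have seen only excerpts.

In arbitrary dimension, the result is the following theorem of Ferreri, Spolaor and Velichkov [9]. The purpose of this note is to give it a simpler proof.

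**Theorem 1.1 (Dimension of the branching set).** *Let $u$ solve (1.1), with $\phi$ analytic. Then either $\partial\Omega_u\cap B_1=\Sigma$, or*
$$\dim_{\mathcal H}\mathcal S_1(u)\le d-2 .$$
*When the second alternative holds and $d=2$, the set $\mathcal S_1(u)$ is locally finite.*

**Remark 1.2.** The examples of [7] show that the bound is sharp. We use minimality only through the theorem of [5] stated above. Connectedness is used only in the last step. Without it, the proof shows that each component of $\Sigma$ either lies in $\mathcal S_1(u)$ or meets it in a set of dimension at most $d-2$, locally finite if $d=2$.

### 1.1. Main ideas and comparison with earlier work

We keep the three-step plan of [9]. From that paper we also take the idea of comparing the level sets of $u$ with those of the Cauchy–Kovalevskaya solution $m$ whose free boundary is $\Sigma$.

**Step 1. The vertical displacement.** We define $w$ by $u(x+w(x)e_d)=m(x)$. This is the difference of the hodograph transforms [16] of $u$ and $m$, read in the original coordinates. The same device is the "domain variation" of De Silva and Roquejoffre [8]. In [9] this difference is set aside in favor of coordinates built from a gradient flow, which produce a Robin term. We observe that $w$ satisfies the equation and the complementarity condition of the thin-obstacle problem for
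$$\int_{\mathcal A}(\partial_dm)^2\,\frac{|\nabla w|^2}{1+\partial_dw}.$$
There is no Robin term, so the weighted trace and Poincaré inequalities of [9] are not needed.

**Step 2. The frequency.** As in the work of Almgren and De Lellis–Spadaro [3, 6], the aim is to bound the nonlinear errors by the integrable quantity $D^{\kappa-1}D'$, where $D(r)$ is the energy at scale $r$. In [9] this takes a linear $C^{1,\alpha}$–$L^2$ estimate, two three-annuli lemmas and a Whitney decomposition. The same strategy is followed in [11]. We replace all three tools by the classical interpolation between $L^2$ and $C^{0,1/2}$ (Lemma 3.1). It gives $\sup|\nabla w|\le CD(r)^\kappa$ on the very half-ball on which $D(r)$ is computed, so no doubling property is required. The rest is the computation of Garofalo and Lin [15], with half-balls adapted to the boundary in the spirit of [2].

**Step 3. Blow-up.** Weak $H^1$ limits suffice. We use only that they are harmonic and homogeneous in an open half-space, and never identify their boundary condition. The dimension bound follows from the covering argument of Almgren's stratification; see [17, §3.4] and [13].

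## 2. Reduction to a nonlinear thin-obstacle problem

Until the last step of the proof we work near a fixed point of $\mathcal S_1(u)$. After a rigid motion, this point is the origin and the inner unit normal of $\mathcal A$ there is $e_d$.

By the Cauchy–Kovalevskaya theorem there is a harmonic function $m$ near $0$ such that, on $\Sigma$, $m=0$ and $\nabla m$ is the inner unit normal. Thus $\mathcal A=\{m>0\}$ near $0$. The two boundaries are tangent at contact points, so $\nabla u=\nabla m$ on $\mathcal S_1(u)$. Put
$$b:=(\partial_dm)^2,\qquad L(x,p):=b(x)\frac{|p|^2}{1+p_d}.$$
Below, $U$ is a sufficiently small ball centered at $0$. In particular, $\frac12\le\partial_dm\le2$ in $U$, and $\mathcal A\cap U$ is connected.

**Proposition 2.1 (The vertical displacement).** *There is $w\in C^{1,1/2}(\overline U)$, analytic in $\mathcal A\cap U$, with $|\nabla w|\le\frac12$ and*
$$u(x+w(x)e_d)=m(x)\quad\text{in }\overline{\mathcal A}\cap U.$$
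*With $a:=\frac12\nabla_pL(x,\nabla w)$, the following hold:*

*(i) $\operatorname{div}a=0$ in $\mathcal A\cap U$;*

*(ii) on $\Sigma\cap U$ we have $w\ge0$, and $a\cdot\nabla m=0$ wherever $w>0$;*

*(iii) $w=0$ and $\nabla w=0$ on $\mathcal S_1(u)\cap U$.*

*Proof.* Extend $u|_{\overline{\Omega_u}}$ to a $C^{1,1/2}$ function $\bar u$ near $0$. Since $\nabla\bar u(0)=e_d$, we have $\Omega_u=\{\bar u>0\}$ near $0$. The implicit function theorem gives a unique small $w\in C^{1,1/2}$ such that $\Phi(x):=x+w(x)e_d$ satisfies $\bar u\circ\Phi=m$. The map $\Phi$ sends $\mathcal A$ into $\Omega_u$ and $\Sigma$ into $\partial\Omega_u$. In particular $w$ is analytic in $\mathcal A\cap U$.

Set $q:=\nabla\bar u\circ\Phi$. Differentiating $\bar u\circ\Phi=m$ gives
$$q_d\nabla w=\nabla m-q,\qquad q_d\,(1+\partial_dw)=\partial_dm.\tag{2.1}$$
On $\mathcal S_1(u)$ we have $\bar u=m$, hence $w=0$ and $q=\nabla m$. This proves (iii). In particular $\nabla w(0)=0$, so $|\nabla w|\le\frac12$ if $U$ is small. By (2.1),
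$$a=\frac{b\,\nabla w}{1+\partial_dw}-\frac{b\,|\nabla w|^2}{2(1+\partial_dw)^2}\,e_d=\partial_dm\,(\nabla m-q)-\tfrac12|\nabla m-q|^2e_d .\tag{2.2}$$
Therefore
$$a\cdot\nabla m=\tfrac12\,\partial_dm\,\big(|\nabla m|^2-|q|^2\big).$$
If $x\in\Sigma$, then $\Phi(x)\in\partial\Omega_u\subset\overline{\mathcal A}$, so $w(x)\ge0$. If moreover $w(x)>0$, then $\Phi(x)\in\mathcal A$, and $|q(x)|=1=|\nabla m(x)|$ by (1.2). This proves (ii).

For (i), let $T(p):=p_d\,p-\frac12|p|^2e_d$, so that $\operatorname{div}T(\nabla v)=\partial_dv\,\Delta v$. Then $T(\nabla m)$ and $T(\nabla u)$ are divergence free. By Piola's identity, so is the pull-back of $T(\nabla u)$ under $\Phi$. By (2.1) and (2.2), this pull-back is
$$\begin{aligned}(\det D\Phi)(D\Phi)^{-1}T(q)&=(1+\partial_dw)\,T(q)-\big(\nabla w\cdot T(q)\big)e_d\\&=\partial_dm\;q-\Big(\tfrac12|q|^2+q\cdot(\nabla m-q)\Big)e_d\\&=T(\nabla m)-a.\qquad\square\end{aligned}$$

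We next construct half-balls whose spherical parts meet $\Sigma$ orthogonally. For $z\in\Sigma\cap U$, let $\nu_z:=\nabla m(z)$ and let $\pi_z$ be the orthogonal projection onto $\nu_z^\perp$. Define
$$\Psi_z(x):=\pi_z\big(x-z-m(x)\nabla m(x)\big)+m(x)\nu_z,\qquad\rho_z:=|\Psi_z|,\qquad X_z:=\frac{\rho_z\nabla\rho_z}{|\nabla\rho_z|^2}.$$
The map $\Psi_z$ is smooth in $(x,z)$, and
$$\Psi_z(z)=0,\qquad D\Psi_z(z)=I,\qquad\Psi_z\cdot\nu_z=m.$$
Hence, for $U$ small, the $\Psi_z$ are uniformly bi-Lipschitz diffeomorphisms on $U$. Moreover, there is $r_0\in(0,1)$ such that, for $z\in\Sigma\cap B_{r_0}$ and $r\le r_0$, the set
$$E_r(z):=\{x\in\mathcal A\cap U:\ \rho_z(x)<r\}$$
is compactly contained in $U$ and is mapped by $\Psi_z$ onto the half-ball $\{|y|<r,\ y\cdot\nu_z>0\}$.

Until Section 5.2, all constants, including those in $O(\cdot)$, are independent of $z$ and $r$, and do not change when $r_0$ is decreased. We often omit $z$ from the notation.

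**Lemma 2.2 (The radial field).** *The fields $\nabla\rho$ and $X$ are tangent to $\Sigma$, and in $U\setminus\{z\}$*
$$|\nabla\rho|^2=1+O(\rho),\quad\Delta\rho=\frac{d-1}\rho+O(1),\quad X=x-z+O(\rho^2),\quad DX=I+O(\rho).$$

*Proof.* On $\Sigma$ we have $m=0$ and $|\nabla m|=1$, so $D\Psi\,\nabla m=\nu_z$. Hence $\rho\nabla\rho\cdot\nabla m=\Psi\cdot\nu_z=0$ there.

The field $\rho\nabla\rho=D\Psi^T\Psi$ vanishes at $z$ and has differential $I+O(\rho)$. With $\theta:=\Psi/|\Psi|$, we have
$$|\nabla\rho|^2-1=\theta\cdot(D\Psi D\Psi^T-I)\,\theta .$$
This function is $O(\rho)$, and its gradient is bounded because $|D\theta|\le C/\rho$. The four estimates follow, the second from $\rho\Delta\rho=\operatorname{div}(\rho\nabla\rho)-|\nabla\rho|^2$. $\square$

## 3. An $L^\infty$–$L^2$ estimate at a single scale

Put $Z:=\mathcal S_1(u)\cap B_{r_0}$ and $\ell:=L(x,\nabla w)$, which is comparable to $|\nabla w|^2$. For $z\in Z$ and $0<r\le r_0$, let
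$$D(r):=\int_{E_r}\ell,\qquad\varepsilon(r):=\sup_{E_r}|\nabla w|,\qquad\kappa:=\frac1{2d+2}.$$

**Lemma 3.1 (Interpolation).** *We have $\varepsilon(r)\le CD(r)^\kappa$ and $D(r)^\kappa\le C\sqrt r$.*

*Proof.* Consider $g:=|\nabla w|\circ\Psi^{-1}$ on the closed half-ball of radius $r$. It vanishes at the center, and its $C^{0,1/2}$ seminorm is at most a constant $K>0$. Hence $\varepsilon\le K\sqrt r$ and $D\le Cr^{d+1}$, which is the second claim.

Let $y$ be a maximum point of $g$, and put $s:=(\varepsilon/2K)^2\le r$. Then $g\ge\varepsilon/2$ on the part of the half-ball within distance $s$ of $y$. By convexity, this part contains the image of the half-ball under the homothety with center $y$ and ratio $s/(2r)$. Its measure is therefore at least $cs^d$, and
$$D\ge c\,\varepsilon^2s^d=c'\varepsilon^{2d+2}.\qquad\square$$

## 4. Outer and inner variations

If $w\equiv0$ in $\mathcal A\cap U$, then $u=m$ there and $\Sigma\cap U\subset\mathcal S_1(u)$. We set this case aside until the last step of the proof.

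**Assumption 4.1 (Non-triviality).** *The function $w$ does not vanish identically in $\mathcal A\cap U$.*

Since $w$ is analytic in this connected set and $w(z)=0$, it follows that $D(r)>0$ for all $z\in Z$ and $0<r\le r_0$.

Equip $\Gamma_r:=\mathcal A\cap U\cap\{\rho=r\}$ with the measure $d\sigma:=|\nabla\rho|^{-1}d\mathcal H^{d-1}$. The coarea formula and the divergence theorem read
$$\int_{E_r}g=\int_0^r\!\!\int_{\Gamma_t}g\,d\sigma\,dt,\qquad\int_{E_r}\operatorname{div}V=\int_{\Gamma_r}V\cdot\nabla\rho\,d\sigma.\tag{4.1}$$
The second formula holds if $V$ is $C^1$ in $\mathcal A\cap U$, is continuous up to $\Sigma$ and tangent to it, and has bounded divergence. To see this, integrate over $E_r\cap\{m>\tau\}$ and let $\tau\to0$. In particular, no second derivatives of $w$ on $\Sigma$ will be needed.

Put $\mu:=b|\nabla\rho|^2$ and $\dot w:=\rho^{-1}X\cdot\nabla w$, so that $b\nabla w\cdot\nabla\rho=\mu\dot w$. Define
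$$H(r):=\int_{\Gamma_r}\mu w^2\,d\sigma,\qquad B(r):=\int_{\Gamma_r}\mu w\dot w\,d\sigma,\qquad A(r):=\int_{\Gamma_r}\mu\dot w^2\,d\sigma .$$
By (4.1), $D$ is $C^1$ with $D'=\int_{\Gamma_r}\ell\,d\sigma$. We measure all errors by the increasing function $\omega(r):=\sqrt r+D(r)^\kappa$. Lemma 3.1 gives
$$r^{-1/2}+\varepsilon\,\frac{D'}D\le C\omega',\qquad\varepsilon+\omega\le C\sqrt r.\tag{4.2}$$

**Lemma 4.2 (Frequency identities).** *For $z\in Z$, the function $H$ is positive and $C^1$ on $(0,r_0]$, and*
$$\frac{H'}H=\frac{d-1}r+\frac{2B}H+O(\omega'),\tag{4.3}$$
$$\frac BH=\frac DH+O(\omega'),\tag{4.4}$$
$$\frac{D'}D=\frac{d-2}r+\frac{2A}D+O(\omega').\tag{4.5}$$

*Proof.* By (2.2), $a=b\nabla w+O(|\nabla w|^2)$. Hence, on $E_r\cup\Gamma_r$,
$$a\cdot\nabla w=(1+O(\varepsilon))\,\ell,\qquad a\cdot\nabla\rho=\mu\dot w+O(\varepsilon|\nabla w|).\tag{4.6}$$
We apply (4.1) to three vector fields.

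*Outer variation: proof of (4.4).* The field $V=wa$ is tangent to $\Sigma$ by Proposition 2.1(ii), and $\operatorname{div}V=a\cdot\nabla w$. By (4.6) and the Cauchy–Schwarz inequality,
$$(1+O(\varepsilon))\,D=B+O\big(\varepsilon\sqrt{HD'}\big),\qquad|B|\le C\sqrt{HD'} .$$
For $r_0$ small this gives $0<D\le C\sqrt{HD'}$. Thus $H>0$, $D'>0$, and
$$\frac{|B-D|}H\le C\varepsilon\frac{\sqrt{HD'}}H=C\varepsilon\frac{D'}{\sqrt{HD'}}\le C\varepsilon\frac{D'}D\le C\omega'.$$

*Height derivative: proof of (4.3).* Take $V=bw^2\nabla\rho$. By Lemma 2.2 it is tangent to $\Sigma$, and
$$\operatorname{div}V=2\mu w\dot w+\Big(\frac{d-1}\rho+O(1)\Big)\mu w^2 .$$
Since $w(z)=0$, the field is continuous at $z$ and its divergence is bounded. By (4.1), $H(r)=\int_{E_r}\operatorname{div}V$. Differentiating in $r$ gives (4.3), with error $O(1)$.

*Inner variation: proof of (4.5).* Take $V=\ell X-2(X\cdot\nabla w)\,a$. At points of $\Sigma$ where $w>0$, both $X$ and $a$ are tangent. At points where $w=0$, the restriction $w|_\Sigma$ has a minimum, so $X\cdot\nabla w=0$. Thus $V$ is tangent to $\Sigma$.

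We have $\operatorname{div}a=0$ and $\nabla\ell=\ell\,\nabla\log b+2\,\nabla^2w\,a$. So the second derivatives of $w$ cancel in $\operatorname{div}V$, and in $E_r$
$$\operatorname{div}V=\ell\operatorname{div}X+\ell\,X\cdot\nabla\log b-2\sum_{i,j}a_i\,\partial_iX_j\,\partial_jw=\big(d-2+O(\sqrt r)\big)\ell .$$
On $\Gamma_r$, (4.6) gives $V\cdot\nabla\rho=r\big(\ell-2\mu\dot w^2+O(\varepsilon\ell)\big)$. Therefore
$$\big(d-2+O(\sqrt r)\big)D=rD'-2rA+O(r\varepsilon D').$$
Divide by $rD$ and use (4.2). $\square$

## 5. Frequency monotonicity and proof of Theorem 1.1

### 5.1. Almost-monotonicity of the frequency

Define the frequency and the homogeneity defect by
$$N(r):=\frac{rD(r)}{H(r)},\qquad P(r):=\int_{\Gamma_r}\mu\,\big(X\cdot\nabla w-N(r)w\big)^2d\sigma .$$

**Theorem 5.1 (Frequency formula).** *For $z\in Z$ and $0<s\le r\le r_0$,*
$$\log\frac{N(r)}{N(s)}=\int_s^r\frac{2P(t)}{t^2D(t)}\,dt+O(\sqrt r),\tag{5.1}$$
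$$\log\frac{H(r)}{H(s)}=\int_s^r\frac{d-1+2N(t)}t\,dt+O(\sqrt r).\tag{5.2}$$

*Proof.* Expanding the square gives $\frac P{r^2D}=\frac AD-\frac{2B}H+\frac DH$. So, by Lemma 4.2,
$$\frac{N'}N=\frac{2A}D-\frac{2B}H+O(\omega')=\frac{2P}{r^2D}+O(\omega'),\qquad\frac{H'}H=\frac{d-1+2N}r+O(\omega').$$
Integrate and use $\omega(r)\le C\sqrt r$. $\square$

**Corollary 5.2 (Growth of the energy).** *For $z\in Z$, the limit $\lambda(z):=\lim_{r\to0}N_z(r)$ exists and lies in $[\frac32,\infty)$. If $r_0$ is small, then for $0<s\le r\le r_0$ and $R>0$,*
$$e^{-C\sqrt s}\lambda(z)\le N_z(s)\le e^{C\sqrt r}N_z(r),\tag{5.3}$$
$$D_z(s)\le C\Big(\frac sr\Big)^{d+\frac12}D_z(r),\qquad\lim_{t\to0}\frac{D_z(Rt)}{D_z(t)}=R^{d-2+2\lambda(z)}.\tag{5.4}$$

*Proof.* Since $P\ge0$, (5.1) gives the second inequality in (5.3). This implies that the limit exists and is finite, and then the first inequality follows.

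By (5.2), $\log H(s)/\log s\to d-1+2\lambda(z)$ as $s\to0$. On the other hand, $|w|\le C\rho^{3/2}$ by Proposition 2.1(iii), so $H(s)\le Cs^{d+2}$. Hence $\lambda(z)\ge\frac32$.

By (5.3), $N\ge\frac54$ once $r_0$ is small. Both parts of (5.4) now follow from $D=NH/r$, (5.2) and (5.3). $\square$

### 5.2. Blow-up and conclusion

Fix $z\in Z$ and a sequence $r_k\to0^+$. Write $\lambda:=\lambda(z)$, $\mathbb H:=\{y\cdot\nu_z>0\}$ and $\mathbb H_R:=\mathbb H\cap B_R$, and define
$$\Theta_k(y):=\Psi_z^{-1}(r_ky),\qquad w_k:=\frac{w\circ\Theta_k}{\big(r_k^{2-d}D_z(r_k)\big)^{1/2}}.$$

**Lemma 5.3 (Blow-ups).** *Along a subsequence, $w_k\rightharpoonup W$ in $H^1(\mathbb H_R)$ for every $R$, where $W\not\equiv0$ is harmonic and $\lambda$-homogeneous in $\mathbb H$. Suppose that $z_k\in Z$ and $(z_k-z)/r_k\to\zeta$ along a further subsequence. Then $\zeta\in\partial\mathbb H$, and:*

*(a) $\int_{\mathbb H\cap B_t(\zeta)}|\nabla W|^2=O(t^{d+1/2})$ as $t\to0$;*

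*(b) if $\lambda(z_k)\to\lambda$, then $\zeta\cdot\nabla W\equiv0$.*

*Proof. Compactness.* The integral $\int_{\mathbb H_R}|\nabla w_k|^2$ is comparable to $D_z(Rr_k)/D_z(r_k)$, which is bounded in $k$ by (5.4). The integral $\int_{\mathbb H\cap\partial B_1}w_k^2$ is comparable to $1/N_z(r_k)$, which tends to $1/\lambda$. So $w_k$ is bounded in each $H^1(\mathbb H_R)$, and a subsequence has a weak limit $W$. By compactness of the trace, $W\not\equiv0$.

Uniformly on each $\mathbb H_R$, we have $r_k^{-1}D\Theta_k\to I$, $b\circ\Theta_k\to b(z)$ and $\nabla w\circ\Theta_k\to0$. Given $\eta\in C_c^\infty(\mathbb H)$, test $\operatorname{div}a=0$ with $\eta\circ\Theta_k^{-1}$. Since $a=b\nabla w+O(|\nabla w|^2)$, we obtain $\int\nabla w_k\cdot\nabla\eta\to0$. Thus $W$ is harmonic.

Now let $z_k$ and $\zeta$ be as in the statement. Since $z_k\in\Sigma$, we have $\zeta\in\partial\mathbb H$. By Lemma 2.2 and $\Psi_{z_k}(x)=x-z_k+O(|x-z_k|^2)$,
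$$r_k^{-1}\rho_{z_k}\circ\Theta_k\to|y-\zeta|,\qquad r_k^{-1}X_{z_k}\circ\Theta_k\to y-\zeta\tag{5.5}$$
uniformly on each $\mathbb H_R$. Also, $E_{Rr_k}(z_k)\subset E_{R'r_k}(z)$ for some $R'$ independent of $k$. So (5.4) gives
$$\limsup_{k\to\infty}\frac{D_{z_k}(Rr_k)}{D_z(r_k)}<\infty\qquad\text{for every }R.\tag{5.6}$$

*Proof of (a).* Let $t<\frac12$. By (5.5), $\Theta_k(\mathbb H\cap B_t(\zeta))\subset E_{2tr_k}(z_k)$ for large $k$. Lower semicontinuity and (5.4) give
$$\int_{\mathbb H\cap B_t(\zeta)}|\nabla W|^2\le C\limsup_k\frac{D_{z_k}(2tr_k)}{D_z(r_k)}\le Ct^{d+1/2}\limsup_k\frac{D_{z_k}(r_k)}{D_z(r_k)},$$
and (5.6) concludes.

*Proof of (b) and of the homogeneity.* Suppose $\lambda(z_k)\to\lambda$. Fix $R$ and put $s_k:=(R+|\zeta|+1)r_k$, so that $\Theta_k(\mathbb H_R)\subset E_{s_k}(z_k)$ for large $k$. By (5.3),
$$e^{-C\sqrt{s_k}}\lambda(z_k)\le N_{z_k}(t)\le e^{C\sqrt r}N_{z_k}(r)\qquad\text{for }0<t\le s_k\le r\le r_0.$$
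For fixed $r$ we have $N_{z_k}(r)\to N_z(r)$, because $w$ is $C^1$ and $\Psi_z$ depends smoothly on $z$. Letting $k\to\infty$ and then $r\to0$, we find
$$\sup_{0<t\le s_k}|N_{z_k}(t)-\lambda|\to0.\tag{5.7}$$
Hence $\int_0^{s_k}P_{z_k}/(t^2D_{z_k})\,dt\to0$ by (5.1). Since $t^2D_{z_k}(t)$ is increasing, (4.1) and (5.6) give
$$\int_{E_{s_k}(z_k)}\mu_{z_k}\big(X_{z_k}\cdot\nabla w-N_{z_k}(\rho_{z_k})\,w\big)^2=\int_0^{s_k}P_{z_k}(t)\,dt=o\big(r_k^2D_z(r_k)\big).$$
Change variables by $\Theta_k$ and use (5.5) and (5.7). We get $(y-\zeta)\cdot\nabla w_k-\lambda w_k\to0$ in $L^2(\mathbb H_R)$, and therefore
$$(y-\zeta)\cdot\nabla W=\lambda W\quad\text{in }\mathbb H.$$
The choice $z_k=z$ is always allowed and gives $y\cdot\nabla W=\lambda W$, which is the homogeneity. Subtracting the two identities proves (b). $\square$

**Proof of Theorem 1.1.** Assumption 4.1 is in force in Steps 1–3.

*Step 1. Points with nearly equal frequency lie near a $(d-2)$-plane.* Fix $\eta\in(0,1)$. We claim that for each $z\in Z$ there is an integer $j\ge1$ with the following property.

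> $(\ast)_j$ For every $0<r\le1/j$, the set $\{x\in Z:\ |x-z|\le r,\ |\lambda(x)-\lambda(z)|\le1/j\}$ lies within distance $\eta r$ of a $(d-2)$-dimensional affine plane.

Otherwise, for each $k$, property $(\ast)_k$ fails at some radius $r_k\le1/k$. Let $W$ be a blow-up along these radii, and consider the linear space
$$Y:=\{\zeta\in\partial\mathbb H:\ \zeta\cdot\nabla W\equiv0\}.$$
If $Y=\partial\mathbb H$, then $W=c\,(y\cdot\nu_z)^{\lambda(z)}$ with $c\neq0$. This is not harmonic, because $\lambda(z)>1$. So $Y$ is contained in a $(d-2)$-dimensional subspace $\Pi$.

By the choice of $r_k$, there are $z_k\in Z$ with
$$|z_k-z|\le r_k,\qquad|\lambda(z_k)-\lambda(z)|\le1/k,\qquad\operatorname{dist}(z_k-z,\Pi)>\eta r_k.$$
A limit point $\zeta$ of $(z_k-z)/r_k$ satisfies $\operatorname{dist}(\zeta,\Pi)\ge\eta$. But $\zeta\in Y$ by Lemma 5.3(b), a contradiction.

*Step 2. The dimension of $Z$.* For integers $j\ge1$ and $l\ge0$, let $Z_{j,l}$ be the set of $z\in Z$ that satisfy $(\ast)_j$ and $l\le j\lambda(z)<l+1$. These countably many sets cover $Z$.

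Let $F\subset Z_{j,l}$ have diameter at most $r\le1/j$. By $(\ast)_j$ at any of its points, $F$ can be split into at most $C_d\,\eta^{2-d}$ subsets of diameter at most $\eta r$, where $C_d$ depends only on $d$. Repeating this $n$ times, we cover $F$ by sets $F_i$ with
$$\sum_i(\operatorname{diam}F_i)^\beta\le\big(C_d\,\eta^{\beta-d+2}\big)^nr^\beta .$$
Given $\beta>d-2$, choose $\eta$ at the outset so that $C_d\,\eta^{\beta-d+2}<1$. Then $\mathcal H^\beta(F)=0$, and hence $\mathcal H^\beta(Z)=0$. Thus $\dim_{\mathcal H}Z\le d-2$.

*Step 3. If $d=2$, every point of $Z$ is isolated.* Suppose that $z_k\in Z\setminus\{z\}$ and $z_k\to z\in Z$. Apply Lemma 5.3 with $r_k=|z_k-z|$, so that $|\zeta|=1$. In polar coordinates, a nonzero $\lambda$-homogeneous harmonic function on a half-plane is $c\,|y|^\lambda\cos(\lambda\vartheta-\vartheta_0)$ with $c\ne0$. Hence $|\nabla W|=|c|\lambda|y|^{\lambda-1}$, and $\int_{\mathbb H\cap B_t(\zeta)}|\nabla W|^2$ is comparable to $t^2$ for small $t$. This contradicts Lemma 5.3(a).

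*Step 4. From local to global.* We return to the original coordinates. According to whether Assumption 4.1 fails or holds there, each point of $\mathcal S_1(u)$ has a neighborhood in which

1. $\mathcal S_1(u)$ coincides with $\Sigma$, or
2. $\mathcal S_1(u)$ has dimension at most $d-2$, and is a single point if $d=2$.

The set $G$ of points of the first kind is open in $\Sigma$. A limit point of $G$ in $\Sigma$ belongs to $\mathcal S_1(u)$, and $\mathcal S_1(u)$ has dimension $d-1$ in each of its neighborhoods. Such a point is not of the second kind, so $G$ is also closed in $\Sigma$. Since $\Sigma$ is connected, either $G=\Sigma$ or $G=\emptyset$.

If $G=\Sigma$, then $\Sigma$ is open and closed in the connected graph $\partial\Omega_u\cap B_1$, so the two coincide. If $G=\emptyset$, countably many neighborhoods of the second kind cover $\mathcal S_1(u)$, and $\dim_{\mathcal H}\mathcal S_1(u)\le d-2$. For $d=2$, the set $\mathcal S_1(u)$ is then discrete and relatively closed in $B_1$, hence locally finite. $\square$
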